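# Exact exponential mixing under chaotic forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giulietti, Marmi and Tanzi proved that a skew product over a strongly expanding map has exponential decay of correlations up to an error ε > 0, provided its random counterpart is uniformly ergodic. We remove the error. If the base is a high iterate of a nonlinear expanding circle map, their ergodicity hypothesis gives a unique physical measure and exponential mixing for every C² family of circle maps, with critical points allowed. The same holds for every smooth family of local diffeomorphisms of a torus. We also treat Lipschitz fibre maps and bases of any dimension, and we show that the error cannot be removed in complete generality.

## 1. Results

Let $\Omega=\mathbb T^d$ and $X=\mathbb T^m$. Let $f:\Omega\times X\to X$ be $L$-Lipschitz, with $L\ge1$, and put $f_\omega=f(\omega,\cdot)$. Let $g$ be a $C^2$ expanding map of $\Omega$, with minimal expansion $\sigma=\min\|Dg^{-1}\|^{-1}>1$ and invariant probability $\nu=\rho\,d\omega$. We study
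$$F(\omega,x)=(g(\omega),f(\omega,x)).$$
Its random counterpart is the Markov operator $P\alpha=\int f_{\omega*}\alpha\,d\nu(\omega)$. The main hypothesis of [GMT] is:

**(H)** There are $C>0$ and $\lambda\in(0,1)$ such that $\|P^n\alpha\|_{TV}\le C\lambda^n\|\alpha\|_{TV}$ for every signed measure $\alpha$ of mass zero.

We write $\eta$ for the stationary probability of $P$, and $\|a\|_{\rm Lip}=\sup|a|+\operatorname{Lip}(a)$.

### Previous results

The main theorem of [GMT] assumes (H) and a distortion bound on $g$. It says that for each $\varepsilon>0$, if $\sigma$ is large enough, there are a probability $\bar\eta$ and $\tilde\lambda<1$ with
$$\Big|\iint\varphi(\pi_XF^n(\omega,x))\psi(x)\,d\omega\,dx-\bar\eta(\varphi)\int\psi\Big|\le C\|\varphi\|_{\rm Lip}\|\psi\|_{L^1}(\tilde C\tilde\lambda^n+\varepsilon).\tag{1}$$
For $g(\omega)=\sigma\omega$, Remark 3.1 there gives $\varepsilon\lesssim\sigma^{-\gamma}$ for some $\gamma>0$. Remark 2.1 there argues that neither a physical measure nor exact decay should be expected in general, even with more regularity.

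Exact results are known under other hypotheses.

- Exponential mixing holds for translations in the fibre, under a non-integrability condition [D2, BE, CH]. It also holds under contraction on average [D1, AB].
- Generic smooth partially hyperbolic surface endomorphisms have finitely many physical measures [T1].
- For a class of $C^4$ local diffeomorphisms of $\mathbb T^2$ with a transversality condition, every mixing physical measure is exponentially mixing [CL]. Tsujii [T2] proves quasi-compactness for smooth virtually expanding covering maps, and [CF] treats circle extensions of such maps on $\mathbb T^2$.
- For Viana maps, which have critical points, [G] gives stretched exponential decay.

### New results

We fix $f$ and let $g$ range over a family $\mathcal G$ of one of two kinds:

- the *iterates* $g_0^N$ of a $C^2$ expanding map $g_0$;
- the *affine* expanding maps $\omega\mapsto A\omega+a$.

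These are the principal examples in [GMT] (Remark 2.1 and Section 3). In each family, $\nu$ and $P$ do not depend on $g$.

**Definition.** Property **(EM)** holds if there are $\sigma_0$, $C$ and $\theta<1$ such that, for every $g\in\mathcal G$ with $\sigma\ge\sigma_0$, the map $F$ has an invariant probability $\mu_g$ with the following properties. Here $\Phi,\Phi'$ are arbitrary Lipschitz functions on $\Omega\times X$.

1. For every $x$ and $n$, $\ \big|\int\Phi(F^n(\omega,x))\,d\omega-\mu_g(\Phi)\big|\le C\theta^n\|\Phi\|_{\rm Lip}$.
2. For every $n$, $\ |\mu_g(\Phi'\cdot\Phi\circ F^n)-\mu_g(\Phi')\mu_g(\Phi)|\le C\theta^n\|\Phi\|_{\rm Lip}\|\Phi'\|_{\rm Lip}$.
3. For every $x$ and almost every $\omega$, the orbit of $(\omega,x)$ equidistributes for $\mu_g$. In particular, $\mu_g$ is the unique physical measure.
4. $\mu_g\to\nu\otimes\eta$ weakly as $\sigma\to\infty$.

Integrating item 1 against $\psi(x)\,dx$ gives **(1) with $\varepsilon=0$**, for the same observables and with constants independent of $g$.

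We use two alternative regularity conditions.

**(K₀)** $f_{\omega*}\mathrm{Leb}\le K\,\mathrm{Leb}$ for some $K$ and all $\omega$.

**(K₁)** $m=1$ and $f$ is $C^2$.

Call an expanding circle map *nonlinear* if two of its periodic orbits have different Lyapunov exponents. This is an open and dense condition.

**Theorem 1.** Let $\mathcal G$ be the iterates of a nonlinear $C^2$ expanding circle map. Then (H) implies (EM) in each of these cases:

- (a) $m=1$ and $f$ is $C^2$;
- (b) $m=1$, (K₀) holds, and $\partial_\omega f$ is continuous;
- (c) $m$ is arbitrary, $f$ is $C^\infty$, and every $f_\omega$ is a local diffeomorphism.

**Theorem 2.** Let $d,m$ be arbitrary and $f(\omega,x)=T(x)+h(\omega)$, with $T$ Lipschitz and $h\in C^2$. Assume (H), and either (K₀) or (K₁).

- (a) For the affine family, (EM) holds if $m=1$ and $h$ is not affine. It also holds if $h$ is real analytic and no lift of $\xi\cdot h$, $\xi\in\mathbb R^m\setminus\{0\}$, is affine.
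- (b) For the iterates of any $C^2$ expanding map $g_0$, (EM) holds for all $h$ in a residual subset of $C^2(\Omega,X)$ that depends only on $g_0$.

Hypothesis (H) is automatic when $h$ is a local diffeomorphism [GMT, Example 2.2].

Theorem 1 assumes no transversality and nothing about the fibre Lyapunov exponents. Part (a) allows arbitrary critical sets. Theorems 1(b) and 2 allow fibre maps that are only Lipschitz. To my knowledge, no earlier result gives exponential mixing in these settings.

The threshold $\sigma_0$ depends on $f$ and $\mathcal G$, and the proof does not make it explicit. Some restriction beyond the hypotheses of [GMT] is unavoidable, as Section 8 shows.

Both theorems come from one criterion. Let $\gamma_i$ be the local inverse branches of $g$, and set
$$Qa=Q_ga=\sum_ip_i\;a\circ\gamma_i,\qquad p_i=\frac{\rho\circ\gamma_i}{\rho}\,|\det D\gamma_i|.$$
Given $x\in X$ and $\boldsymbol\omega=(\omega_0,\omega_1,\dots)$, write $x_0=x$ and $x_{l+1}=f(\omega_l,x_l)$.

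**Theorem 3.** Assume (H) and (K$_s$), where $s=0$ or $1$. Each of the following conditions implies (EM). If $s=0$, then $\mu_g$ also has a density in $L^p$ for some $p>1$.

**(N1)** $\mathcal G$ consists of the iterates of a nonlinear circle map. For some $r\ge1$ and some $(\boldsymbol\omega,x)\in\Omega^r\times\operatorname{supp}\eta$, the map $f$ is $C^1$ near the points $(\omega_l,x_l)$, $l<r$, and the vectors $\partial x_r/\partial\omega_l$ span $\mathbb R^m$. If $r=1$, continuity of $\partial_\omega f$ can replace the $C^1$ assumption.

**(N2)** There are a nonempty open set $U\subset\Omega$, an open set $U'\subset X$ meeting $\operatorname{supp}\eta$, and $B\in C^s(\Omega\times X,\mathbb R^{m\times d})$ such that
$$\partial_\omega f(\omega,x)=B(\omega,f(\omega,x))\quad\text{on }U\times U'.$$
For $y\in X$, $\xi\in\mathbb R^m\setminus\{0\}$ and $k\in\mathbb R^d$, put
$$S_g(y,\xi,k)=\{\omega\in U:\ B(\omega,y)^T\xi=Dg(\omega)^Tk\}.$$
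For the affine family, all these sets are null. For a family of iterates,
$$\inf_{g\in\mathcal G}\ \sup_{y,\xi,k,\omega}\ Q_g1_{S_g(y,\xi,k)}(\omega)=0.$$

**Method.** We split a fixed power of the transfer operator into two parts. One is small in a norm of total variation type, by (H). The other is small in a norm of Sobolev type, by compactness. Interpolating between the two norms gives exponential decay.

Lipschitz disintegrations are taken from [GMT]. The orthogonality in Section 6 follows the transversality idea of [T1, T2], in a form resembling velocity averaging [GLPS]. Section 5 imitates Malliavin's integration by parts. Limit theorems for the derivative cocycle were used to obtain Fourier decay in [ARW].

## 2. A norm of total variation type

Constants $C$ do not depend on $g\in\mathcal G$, and $o(1)$ refers to $\sigma\to\infty$. Put $Ea=\int a\,d\nu$. We have $\sum_ip_i=1$ and $EQ=E$, so $Q$ is a contraction of $L^2(\nu)$ by Jensen's inequality.

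We use the standard facts that $\rho$ is positive and Lipschitz, and that
$$\|D\gamma_i\|\le\sigma^{-1},\qquad|\nabla p_i|\le Cp_i,\qquad\|Qa-Ea\|_{\rm Lip}\le o(1)\|a\|_{\rm Lip}.\tag{2}$$
For iterates, these are bounded distortion and the spectral gap on Lipschitz functions [B, Chapter 2]. For affine maps they are immediate, since the $p_i$ are constant.

A *family* $u=(u_\omega)$ of signed measures on $X$ represents the measure $\nu(d\omega)\,u_\omega(dx)$, whose mass we denote by $u(1)$. Push-forward by $F$ is the operator
$$\mathcal L=QV,\qquad (Vu)_\omega=f_{\omega*}u_\omega.$$
Set $\mathcal L_\infty=EV$ and $\Pi u=u(1)\eta$. Both produce families that are constant in $\omega$.

For a positive family $\mu$ and a signed family $u$, define
$$[\mu]=\sup_{\|\varphi\|_{\rm Lip}\le1}\|\omega\mapsto\mu_\omega(\varphi)\|_{\rm Lip},\qquad\|u\|_{\rm I}=\inf\{[\mu]:\ |u_\omega|\le\mu_\omega\text{ a.e.}\}.$$
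Then $\|u\|_{\rm I}\ge\operatorname{ess\,sup}\|u_\omega\|_{TV}$, with equality for constant families. Since $\mathcal L_\infty^n=P^{n-1}EV$, hypothesis (H) gives
$$\|\Pi\|_{\rm I}\le1,\qquad\|\mathcal L_\infty^n-\Pi\|_{\rm I}\le C\lambda^n.\tag{3}$$

For a function $\Psi$ on $\Omega^n\times X$, put $\Psi^g(\omega,x)=\Psi(\omega,g\omega,\dots,g^{n-1}\omega,x)$ and
$$\mathcal L_\Psi u=\mathcal L^n(\Psi^gu),\qquad\langle\Psi\rangle=\sup_{\omega_0,x}\int|\Psi|\,d\nu(\omega_1)\cdots d\nu(\omega_{n-1}).$$

**Lemma 4.** If $\Psi\ge0$ is Lipschitz, then $[\mathcal L_\Psi\mu]\le\langle\Psi\rangle\mu(1)+o(1)[\mu]$ for positive families $\mu$. If $\Psi$ is continuous, then $\|\mathcal L_\Psi\|_{\rm I}\le\langle\Psi\rangle+o(1)$.

*Proof.* We claim that for Lipschitz $a$ on $\Omega^n$,
$$\Big\|Q^na^g-\int a\,d\nu^n\Big\|_{\rm Lip}\le o(1)\|a\|_{\rm Lip}.$$
For $n=1$ this is (2). For $n>1$ we have $Qa^g=a_1^g$, where
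$$a_1(\omega_1,\dots,\omega_{n-1})=\sum_ip_i(\omega_1)\,a(\gamma_i\omega_1,\omega_1,\dots,\omega_{n-1}).$$
By (2), $\|a_1\|_{\rm Lip}\le C\|a\|_{\rm Lip}$, and $a_1$ is uniformly within $o(1)\|a\|_{\rm Lip}$ of $\int a\,d\nu(\omega_0)$. The claim follows by induction.

Now let $\|\varphi\|_{\rm Lip}\le1$ and take $a(\boldsymbol\omega)=\int\Psi(\boldsymbol\omega,x)\varphi(x_n)\,\mu_{\omega_0}(dx)$. Then
$$(\mathcal L_\Psi\mu)_\omega(\varphi)=Q^na^g(\omega),\qquad\|a\|_{\rm Lip}\le C[\mu],\qquad\Big|\int a\,d\nu^n\Big|\le\langle\Psi\rangle\mu(1).$$
This proves the first assertion. For the second, approximate $|\Psi|$ uniformly from above by Lipschitz functions and use positivity of $\mathcal L$. ∎

Write $|u|_w=\sup\{|u(\Phi)|:\|\Phi\|_{\rm Lip}\le1\}$. Our goal is to find, for large $\sigma$, a probability $\mu_g$ such that
$$|\mathcal L^n\mu-\mu(1)\mu_g|_w\le C\theta^n[\mu]\quad\text{for all positive families }\mu.\tag{4}$$

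**Lemma 5.** Estimate (4) implies items 1–3 of (EM).

*Proof.* The measure $\mu_g$ is invariant because $F$ is continuous. Take $\mu_\omega=\rho(\omega)^{-1}\delta_x$, which represents $d\omega\otimes\delta_x$. Then (4) is item 1.

For large $\sigma$, Lemma 4 gives $[\mathcal L^{l+1}\mu]\le1+\frac12[\mathcal L^l\mu]$. Hence $[\Phi'\mathcal L^l\mu]\le C\|\Phi'\|_{\rm Lip}$ for all $l$ and all $\Phi'\ge0$. Applying (4) to this family gives
$$\big|\mu(\Phi'\circ F^l\cdot\Phi\circ F^{l+n})-\mu(\Phi'\circ F^l)\,\mu_g(\Phi)\big|\le C\theta^n\|\Phi\|_{\rm Lip}\|\Phi'\|_{\rm Lip}.$$
This extends to signed $\Phi'$ by linearity. Letting $l\to\infty$ gives item 2.

If $\mu_g(\Phi)=0$, the same inequality gives $\int(\sum_{l<n}\Phi\circ F^l)^2\,d\mu=O(n)$. By Borel–Cantelli, the Birkhoff averages tend to zero $\mu$-almost everywhere along the squares. Since $\Phi$ is bounded, they do so along all integers. A countable dense set of functions gives item 3. ∎

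## 3. A norm of Sobolev type

Assume (K$_s$). Let
$$\mathcal H=L^2(\nu;H^{-s}(X)),\qquad\mathcal H_-=L^2(\nu;H^{-s-1}(X)),$$
with norms $\|\cdot\|$ and $\|\cdot\|_-$. The operator $Q$ is a contraction of both spaces. Multiplication by $\psi$ has norm at most $C\|\psi\|_{C^s}$ on $\mathcal H$; when $s=0$, any bounded $\psi$ is allowed. Divergences are always taken in the fibre variable.

**Lemma 6.** The operator $V$ is bounded on $\mathcal H$ and on $\mathcal H_-$. If $u\in\mathcal H$ and $\nabla_\omega u\in\mathcal H_-$, then
$$\nabla_\omega Vu=V\nabla_\omega u-\operatorname{div}V(\partial_\omega f\,u).\tag{5}$$

*Proof.* By duality, we must bound $\varphi\mapsto\varphi\circ T$ on $H^s$ and $H^{s+1}$, uniformly for $T=f_\omega$. For $s=0$ this follows from (K₀) and $\|DT\|\le L$.

For $s=1$ we first show that
$$\sum_{T(x)=y}|T'(x)|\le\max(\|T''\|_\infty,L^2).$$
Lift $T$ to $\mathbb R$, and take finitely many preimages $z_1<\dots<z_n<z_{n+1}=z_1+1$ of $y$. If $T(z_i)=T(z_{i+1})$, Rolle's theorem gives $|T'(z_i)|\le\|T''\|_\infty(z_{i+1}-z_i)$. Otherwise $L(z_{i+1}-z_i)\ge1$, so $|T'(z_i)|\le L^2(z_{i+1}-z_i)$. Summing over $i$ proves the bound.

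The area formula now gives $\int|v\circ T|^2|T'|^2\le C\int|v|^2$. Apply this to $v=\varphi'$ and $v=\varphi''$. The remaining terms, $\varphi\circ T$ and $(\varphi'\circ T)T''$, are controlled by the embedding $H^1(\mathbb T)\subset L^\infty$. This gives the bounds on $H^1$ and $H^2$.

For smooth $u$, identity (5) follows by testing against a smooth $\Phi$ and applying the chain rule to $\Phi(\omega,f(\omega,x))$. The general case follows by mollifying $u$. ∎

The second norm depends on $g$ through $\sigma$:
$$\|u\|_{\rm II}=\|u\|+|u|_*,\qquad|u|_*=\inf\{\|a\|+\sigma^{1/2}\|b\|_-:\ \nabla_\omega u=a+b\}.$$
From now on, a *sequence* $(u_j)$ comes with maps $g_j\in\mathcal G$ whose expansions $\sigma_j$ tend to infinity. Norms and operators applied to $u_j$ are those of $g_j$. We call the sequence *admissible* if $\sup_j\|u_j\|_{\rm II}<\infty$.

**Lemma 7.** The operators $\mathcal L$, $\mathcal L_\infty$, and multiplication by a fixed smooth function are bounded for $\|\cdot\|_{\rm II}$, uniformly in $g$. If $(v_j)$ is admissible and converges in $\mathcal H$, then $\|(\mathcal L^n-\mathcal L_\infty^n)v_j\|_{\rm II}\to0$ for every $n\ge1$.

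*Proof.* The bounds for $\mathcal L_\infty$ and for multiplication are immediate. Put $Q'w=\sum_i(\nabla p_i)\,w\circ\gamma_i$, which is uniformly bounded on $\mathcal H$ by (2). We have
$$\nabla_\omega Qw=Q'w+\sum_ip_i\,D\gamma_i^T\,(\nabla_\omega w)\circ\gamma_i.$$
By (5), $\|\nabla_\omega Vu\|_-\le C\|u\|_{\rm II}$. Therefore
$$|\mathcal Lu|_*\le\|Q'Vu\|+C\sigma^{-1/2}\|u\|_{\rm II}.\tag{6}$$
This bounds $\mathcal L$.

By (2), $Qw\to Ew$ and $Q'w\to0$ in $\mathcal H$ for trigonometric polynomials $w$, and hence for every $w\in\mathcal H$. So if $v_j\to v$, then $\mathcal Lv_j\to\mathcal L_\infty v$ in $\mathcal H$, and $|\mathcal Lv_j|_*\to0$ by (6). Now iterate, noting that $\mathcal L_\infty^nv_j\to\mathcal L_\infty^nv$ and $|\mathcal L_\infty^nv_j|_*=0$. ∎

## 4. From compactness to mixing

A *cutoff* is a function
$$\chi(\boldsymbol\omega,x)=\prod_{l<r}\chi_l(\omega_l,x_l),\qquad\chi_l\in C^\infty(\Omega\times X,[0,1]),$$
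that is positive at some point of $\Omega^r\times\operatorname{supp}\eta$. The operator $\mathcal L_\chi=\mathcal L\chi_{r-1}\cdots\mathcal L\chi_0$ is uniformly bounded for both norms when $\sigma$ is large.

**Proposition 8.** Assume (H), (K$_s$), and the following condition.

**(C)** For some cutoff $\chi$, the sequence $(\mathcal L_\chi u_j)$ is relatively compact in $\mathcal H$ whenever $(u_j)$ is admissible.

Then (EM) holds. If $s=0$, then $\mu_g$ has a density in $L^p$ for some $p>1$.

*Proof.* Put $\mathcal W=\mathcal L_\chi$ and $\mathcal R=\mathcal L^r-\mathcal W$.

*Step 1: most orbits meet the cutoff.* We have $\mathcal R^\ell=\mathcal L_{\Psi_\ell}$, where
$$\Psi_\ell=\prod_{i<\ell}\big(1-\chi(\omega_{ir},\dots,\omega_{ir+r-1},x_{ir})\big).$$
The function $\beta(x)=\int\chi(\cdot,x)\,d\nu^r$ is continuous, and $\eta(\beta)>0$. By (H) there is $i_0$ such that $P^{ri_0}\delta_x(\beta)\ge\eta(\beta)/2$ for all $x$.

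Discard the first factor of $\Psi_\ell$. By the Markov property, each subsequent group of $i_0+1$ factors multiplies the expectation by at most $1-\eta(\beta)/2$. Hence $\langle\Psi_\ell\rangle\to0$.

*Step 2: the splitting.* Put $n_*=2r\ell$ and $n_i=r(2\ell-1-i)$, so that $n_i\ge r\ell$ for $i<\ell$. Telescoping gives
$$\mathcal L^{n_*}=\mathcal L^{r\ell}\mathcal R^\ell+\sum_{i<\ell}\mathcal L^{n_i}\mathcal W\mathcal R^i.\tag{7}$$
Define
$$\mathcal E_2=\sum_{i<\ell}(\mathcal L^{n_i}-\mathcal L_\infty^{n_i})\mathcal W\mathcal R^i,\qquad\mathcal E_1=\mathcal L^{n_*}-\mathcal E_2.$$
Both operators preserve the space of families of mass zero, and we restrict them to this space. There $\Pi\mathcal L^{n_*}=0$, so (7) gives
$$\mathcal E_1=(\mathcal L^{r\ell}-\Pi)\mathcal R^\ell+\sum_{i<\ell}(\mathcal L_\infty^{n_i}-\Pi)\mathcal W\mathcal R^i.$$
By Lemma 4 and (3),
$$\limsup_{\sigma\to\infty}\|\mathcal E_1\|_{\rm I}\le2\langle\Psi_\ell\rangle+C\ell\lambda^{r\ell},$$
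where $C$ is independent of $\ell$. Fix $\ell$ so that the right side is less than 1. There are then constants $c<1$ and $C_0$ such that, for large $\sigma$,
$$\|\mathcal E_1\|_{\rm I}\le c,\qquad\|\mathcal E_1\|_{\rm II}\le C_0,\qquad\|\mathcal E_2\|_{\rm I}\le C_0.$$

Moreover $\|\mathcal E_2\|_{\rm II}\to0$. Indeed, if $(u_j)$ is admissible, so is each $(\mathcal R^iu_j)$. By (C), along a subsequence all the $\mathcal W\mathcal R^iu_j$ converge in $\mathcal H$. Lemma 7 then gives $\|\mathcal E_2u_j\|_{\rm II}\to0$ along that subsequence.

*Step 3: interpolation.* Choose $c^{1/n_*}<\vartheta<\theta<1$. Then choose $t\in(0,1)$ so small that
$$c^{1-t}C_0^t<\vartheta^{n_*},\qquad\vartheta\,(L/\theta)^{t(m+1)}\le\theta.\tag{8}$$
For large $\sigma$, Step 2 gives
$$\sum_{i=1,2}\|\mathcal E_i\|_{\rm I}^{1-t}\|\mathcal E_i\|_{\rm II}^t\le\vartheta^{n_*}.$$
Both norms dominate $|\cdot|_w$ up to a constant, so $|v|_w\le C\|v\|_{\rm I}^{1-t}\|v\|_{\rm II}^t$. Expand a power of $\mathcal E_1+\mathcal E_2$ into words, apply this inequality to each word, and sum. For $u$ of mass zero we obtain
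$$|\mathcal L^nu|_w\le C\vartheta^n\|u\|_{\rm I}^{1-t}\|u\|_{\rm II}^t.\tag{9}$$
If $s=0$, Hölder's inequality allows us to replace $|\cdot|_w$ by the $L^p$ norm, with $p=2/(2-t)$.

*Step 4: conclusion.* Let $\mathfrak m$ be the constant family equal to Lebesgue measure. Apply (9) to $\mathcal L\mathfrak m-\mathfrak m$. It follows that $\mathcal L^n\mathfrak m$ converges to a probability $\mu_g$ with error at most $C\vartheta^n$. If $s=0$, the convergence also holds in $L^p$.

For fixed $n$, Lemma 7 gives $\mathcal L^n\mathfrak m\to\nu\otimes P^n\mathrm{Leb}$ as $\sigma\to\infty$. Together with (H), this proves item 4.

Let $\mu$ be a positive family with $[\mu]<\infty$. Convolve it in the fibre with a smooth probability kernel at scale $\delta\le1$. The resulting family $\mu^\delta$ satisfies
$$\|\mu^\delta\|_{\rm I}\le[\mu],\qquad\|\mu^\delta\|_{\rm II}\le C\delta^{-m-1}[\mu],\qquad|\mathcal L^n(\mu-\mu^\delta)|_w\le L^n\delta[\mu].$$
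Apply (9) to $\mu^\delta-\mu(1)\mathfrak m$ with $\delta=(\theta/L)^n$. By (8), this gives (4), and Lemma 5 completes the proof. ∎

**Remark.** If (C) holds with $\chi\equiv1$, then $\mathcal R=0$ and $\limsup\|\mathcal E_1\|_{\rm I}\le C\lambda^{n_*}$. So $\theta$ can be any number in $(\lambda,1)$: the deterministic system mixes almost at the rate in (H). The proofs below allow $\chi\equiv1$ in Theorem 2(b), and in Theorem 1(a),(b) when $\partial_\omega f$ never vanishes.

### Negligible sequences

Let $(k,\xi)\in\mathbb Z^d\times\mathbb Z^m$ be the Fourier variables, and let $\pi_R$ be the projection onto $|\xi|>R$. For a sequence bounded in $\mathcal H_-$, define the seminorm
$$\mathcal N(z)=\lim_{R\to\infty}\limsup_j\|\pi_Rz_j\|_-.$$
Write $z\sim z'$ if $\mathcal N(z-z')=0$. We usually omit the index $j$.

Sequences bounded in $\mathcal H$ are $\sim0$. Operators that are uniformly bounded on both $\mathcal H$ and $\mathcal H_-$ preserve the relation $z\sim0$, as one sees by writing $z=\pi_Rz+(1-\pi_R)z$.

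If $u$ is admissible, then $\nabla_\omega u\sim0$. So for smooth $\psi$, identity (5) gives
$$\nabla_\omega V(\psi u)\sim-\operatorname{div}V(\psi\,\partial_\omega f\,u).\tag{10}$$

To prove (C), it suffices to show that
$$\nabla_x\mathcal L_\chi u\sim0\quad\text{for every admissible }u.\tag{11}$$
Indeed, (11) says that $\lim_R\limsup_j\|\pi_R\mathcal L_\chi u_j\|=0$. For fixed $R$, the sequence $(1-\pi_R)\mathcal L_\chi u_j$ is bounded in $H^1(\Omega\times X)$, so Rellich's theorem applies.

Theorem 3 is therefore reduced to proving (11) under (N1) and under (N2).

## 5. Proof of (11) under (N1)

Here $g=g_0^N$ with $g_0$ nonlinear. Different inverse branches then move a given frequency band to very different scales, which makes their contributions almost orthogonal.

**Lemma 9.** For $M\ge1$ and $\epsilon>0$ there are $N_0$ and $\Lambda_0$ with the following property. If $N\ge N_0$, $\Lambda\ge\Lambda_0$, and $v\in L^2(\mathbb T)$ has Fourier support in $\Lambda/M\le|k|\le M\Lambda$, then
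$$\|Qv\|_{L^2(\nu)}\le\epsilon\|v\|_{L^2(\nu)}.$$

*Proof.* Since $Q_{g_0}$ is a contraction, it suffices to find one such $N$. Normalize $\|v\|_{L^2(\nu)}=1$. Write $v=z'/\Lambda$ with $\int z=0$, and put $W=|v|+|z|+|v'|/\Lambda$. Then $\|W\|_{L^2}\le CM$.

Take a fixed smooth partition of unity subordinate to two arcs. For one of its functions $\zeta$, consider
$$I_{il}=\int\zeta\,p_ip_l\;(v\circ\gamma_i)\,\overline{(v\circ\gamma_l)}\;d\nu,\qquad e_{il}=\min\big(|\gamma_l'/\gamma_i'|,\,|\gamma_i'/\gamma_l'|\big).$$
By symmetry, assume $|\gamma_l'|\le|\gamma_i'|$ at the centre of the arc. Bounded distortion gives $|\gamma_l'/\gamma_i'|\le Ce_{il}$ on the whole arc, with $C$ independent of $N$.

Substitute $v\circ\gamma_i=(z\circ\gamma_i)'/(\Lambda\gamma_i')$ and integrate by parts. The derivative falls either on $v\circ\gamma_l$ or on the Lipschitz function $\zeta\rho p_ip_l/\gamma_i'$. Thus
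$$|I_{il}|\le C\int\zeta\,p_ip_l\,e_{il}\,(W\circ\gamma_i)(W\circ\gamma_l)\,d\nu+C_{N,M}/\Lambda.$$
Sum over $i$, $l$ and $\zeta$, using $2ab\le a^2+b^2$ and $EQ=E$. We get
$$\|Qv\|_{L^2(\nu)}^2\le CM^2\kappa_N+C_{N,M}/\Lambda,\qquad\kappa_N=\sup_{\omega\in\mathbb T,\ \tau\in\mathbb R}Q\big(e^{-|\log|g'|-\tau|}\big)(\omega).$$
By bounded distortion again,
$$\kappa_N\le C\sup_\tau\int e^{-|\log|g'|-\tau|}\,d\nu.$$

The function $\log|g'|$ is the $N$-th Birkhoff sum of $\log|g_0'|$. By nonlinearity, $\log|g_0'|$ is not cohomologous to a constant. The central limit theorem [PP, Chapter 4] therefore says that this sum, centred and divided by $\sqrt N$, converges in law to a nondegenerate Gaussian.

Hence the probability that the sum lies in an interval of fixed length tends to zero, uniformly in the position of the interval. So $\kappa_N\to0$. Choose $N$ first and then $\Lambda_0$. ∎

**Lemma 10.** Suppose $\partial_\omega f$ is continuous on an open set $O$, and let $\psi\in C^s_c(O)$. Then $\operatorname{div}\mathcal L(\psi\,\partial_\omega f\,u)\sim0$ for every admissible $u$.

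*Proof.* By approximation in $C^s$, we may assume that $\psi$ is smooth. Put $z=\operatorname{div}V(\psi\,\partial_\omega f\,u)$. We must show that $\mathcal N(Qz)=0$. Split $z=z^{\rm lo}+z^{\rm mid}+z^{\rm hi}$ according to the Fourier regions
$$|k|<|\xi|/M,\qquad|\xi|/M\le|k|\le M|\xi|,\qquad|k|>M|\xi|.$$
The norms of these projections are bounded in terms of $\rho$ alone.

By (10), $z\sim-\partial_\omega V(\psi u)$, and $V(\psi u)$ is bounded in $\mathcal H$. So $\mathcal N(z^{\rm lo})\le C/M$.

For any smooth vector-valued function $Y$, the sequence $\partial_\omega V(Yu)$ is bounded in $\mathcal H_-$ by (5). So
$$\mathcal N(z^{\rm hi})\le C\|\psi\,\partial_\omega f-Y\|_{C^s}+C_Y/M.$$

Finally, apply Lemma 9 to each fibre Fourier coefficient of $z^{\rm mid}$, with $\Lambda=|\xi|$. This gives $\mathcal N(Qz^{\rm mid})=0$.

Since $Q$ does not increase $\mathcal N$, we conclude by letting $M\to\infty$ and then $Y\to\psi\,\partial_\omega f$ in $C^s$. ∎

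We now prove (11).

*The case $m=1$.* Condition (N1) implies $\partial_\omega f(\omega_l,x_l)\ne0$ for some $l$. By stationarity and continuity, $f(\Omega\times\operatorname{supp}\eta)\subset\operatorname{supp}\eta$, so $x_l\in\operatorname{supp}\eta$. Take a one-step cutoff $\chi$ supported near $(\omega_l,x_l)$, and apply Lemma 10 with $\psi=\chi/\partial_\omega f$.

*The case $m\ge2$.* Here $s=0$. Put
$$Y_i=\frac{\partial x_r}{\partial\omega_i}=D_xf(\omega_{r-1},x_{r-1})\cdots D_xf(\omega_{i+1},x_{i+1})\,\partial_\omega f(\omega_i,x_i).$$
Choose small neighbourhoods $O_l$ of the points in (N1), so that the $Y_i$ are continuous and span $\mathbb R^m$ throughout the open set
$$\mathcal U=\{(\boldsymbol\omega,x):\ (\omega_l,x_l)\in O_l\text{ for all }l<r\}.$$
We claim that
$$\operatorname{div}\mathcal L_{\Psi Y_i}u\sim0\qquad\text{for all }\Psi\in C_c(\mathcal U).\tag{12}$$

First let $\Psi=\prod_l\psi_l(\omega_l,x_l)$ with $\psi_l\in C_c^\infty(O_l)$. The sequence $u'=\mathcal L\psi_{i-1}\cdots\mathcal L\psi_0u$ is admissible. By Lemma 10, $b=\mathcal L(\psi_i\,\partial_\omega f\,u')$ is bounded in $\mathcal H$ and satisfies $\operatorname{div}b\sim0$.

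These two properties pass from $b$ to $\mathcal L(\psi_l\,D_xf\,b)$, because the chain rule gives
$$\operatorname{div}\mathcal L(\psi_l\,D_xf\,b)=\mathcal L(\psi_l\operatorname{div}b+\nabla_x\psi_l\cdot b).$$
Applying this for $l=i+1,\dots,r-1$ proves (12) for products.

By Stone–Weierstrass, such products span a dense subspace of $C_0(\mathcal U)$. Since $\|\mathcal L_{\Psi Y_i}u\|\le C\|\Psi\|_\infty\|u\|$, claim (12) follows.

Take a cutoff $\chi$ with $\chi_l\in C_c^\infty(O_l)$. For each coordinate vector $e$, the spanning condition lets us write $\chi e=\sum_i\Psi_iY_i$ with $\Psi_i\in C_c(\mathcal U)$. Summing (12) over $i$ gives (11). ∎

## 6. Proof of (11) under (N2)

Take a one-step cutoff $\chi\in C_c^\infty(U\times U')$, and put $w=V(\chi u)$. Then $w$ is supported in $U_0\times X$ for a compact set $U_0\subset U$. Fix a compact neighbourhood $U_1\subset U$ of $U_0$. Calling the fibre variable $y$, we get from (10)
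$$\nabla_\omega w+\operatorname{div}(Bw)\sim0.\tag{13}$$
We must prove that
$$\lim_R\limsup_j\|\pi_RQw_j\|=0.\tag{14}$$

We use only (13), the boundedness of $w$ and its support. This lets us assume $s=0$. Indeed, if $s=1$, the operator $J=(1+\partial_y)^{-1}$ is an isomorphism $H^a\to H^{a+1}$ for every $a$, and it commutes with $Q$, $\pi_R$ and $\nabla_\omega$. Also
$$J(Bw)=B\,Jw-J(\partial_yB\cdot Jw).$$
So $Jw$ satisfies (13) with $s=0$.

In the rest of this section we use the equivalent norms defined by Lebesgue measure.

**Lemma 11.** Let $v_\alpha\in L^2(\Omega\times X)$, $q_\alpha>0$ and $B_\alpha\in\mathbb R^{m\times d}$ be finite collections, and let $A\in\mathbb R^{d\times d}$ and $\tau>0$. Suppose that for all real $k$ and $\xi\neq0$,
$$\sum\{q_\alpha:\ |k+B_\alpha^T\xi|\le\tau|\xi|\}\le\epsilon^2.$$
Then
$$\Big\|\pi_R\sum_\alpha v_\alpha\Big\|\le\epsilon\Big(\sum_\alpha\frac{\|v_\alpha\|^2}{q_\alpha}\Big)^{1/2}+\frac C\tau\sum_\alpha\big\|\pi_R(A^T\nabla_\omega+B_\alpha^T\nabla_y)v_\alpha\big\|_-.$$

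*Proof.* Split the Fourier modes of $\pi_Rv_\alpha$ according to whether $|A^Tk+B_\alpha^T\xi|\le\tau|\xi|$. For the modes that satisfy this inequality, apply Cauchy–Schwarz in $\alpha$ at each frequency. This gives the first term. Plancherel's identity bounds the remaining modes by the second term. ∎

Fix $\epsilon>0$. In each of the two cases below we first choose $\tau>0$. We then take a finite smooth partition $\sum_\beta\psi_\beta^2=1$ of small mesh $\delta$, and prove
$$\Big(\sum_\beta\|\pi_R(\psi_\beta Qw)\|^2\Big)^{1/2}\le C\Big(\epsilon+\frac{\varpi(\delta)}\tau\Big)\|w\|+\mathfrak o.\tag{15}$$
Here $C$ is independent of $\epsilon$ and $\delta$, and $\varpi(\delta)\to0$ as $\delta\to0$ for fixed $\epsilon$. The symbol $\mathfrak o$ denotes a quantity with $\lim_R\limsup_j\mathfrak o=0$.

Estimate (15) implies (14). To see this, write
$$Qw=\sum_\beta\psi_\beta(1-\pi_R)(\psi_\beta Qw)+\sum_\beta\psi_\beta\,\pi_R(\psi_\beta Qw).$$
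For fixed $R$, the first sum is bounded in $L^2(\Omega;H^1)$, so it contributes nothing to the limit (14). The norm of the second sum is at most the left side of (15). Now let $R\to\infty$, $\delta\to0$ and $\epsilon\to0$, in that order.

### Affine maps

There is $\tau>0$ such that, for all $y$, $k$ and $\xi\ne0$,
$$\mathrm{Leb}\{\omega\in U_1:\ |k+B(\omega,y)^T\xi|\le2\tau|\xi|\}\le\epsilon^2.\tag{16}$$
Otherwise, take counterexamples with $\tau\to0$ and $|\xi|=1$. The corresponding $k$ are bounded. By Fatou's lemma, a limit point of $(y,\xi,k)$ produces a set $S_g$ of positive measure, contrary to (N2).

Let the $\psi_\beta$ depend only on $y$, with supports of diameter at most $\delta$. Take a smooth partition of unity $\zeta_\alpha(\omega)$ subordinate to cubes $I_\alpha$ of diameter at most $\delta$ and bounded overlap. Keep only the cubes that meet $U_0$; for small $\delta$ they lie in $U_1$.

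Put $w_{\alpha\beta}=\zeta_\alpha\psi_\beta w$ and $q_\alpha=2\,\mathrm{Leb}(I_\alpha)$. Then $\sum\|w_{\alpha\beta}\|^2\le\|w\|^2$ and $\sum q_\alpha\le C$. For large $j$, (2) gives $Q1_{I_\alpha}\le q_\alpha$. By Cauchy–Schwarz,
$$\|Qv\|\le q_\alpha^{1/2}\|v\|\quad\text{for }v\text{ supported in }I_\alpha\times X.$$

Fix $\beta$. Let $B_\alpha$ be a value of $B$ on $I_\alpha\times\operatorname{supp}\psi_\beta$, and let $\varpi(\delta)$ bound the oscillation of $B$ on all such sets. Put $v_\alpha=Qw_{\alpha\beta}$ and $A=Dg_j$. Since $A^T\nabla_\omega Q=Q\nabla_\omega$, relation (13) gives
$$(A^T\nabla_\omega+B_\alpha^T\nabla_y)v_\alpha\sim\operatorname{div}Q\big((B_\alpha-B)w_{\alpha\beta}\big).$$
The right side has $\mathcal H_-$ norm at most $C\varpi(\delta)q_\alpha^{1/2}\|w_{\alpha\beta}\|$.

Once $\varpi(\delta)\le\tau$, estimate (16) gives the hypothesis of Lemma 11 with $C\epsilon$ in place of $\epsilon$. Hence
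$$\|\pi_R(\psi_\beta Qw)\|\le C\Big(\epsilon+\frac{\varpi(\delta)}\tau\Big)\Big(\sum_\alpha\|w_{\alpha\beta}\|^2\Big)^{1/2}+\mathfrak o.$$
Square-summing over $\beta$ proves (15).

### Iterates

Fix $g=g_0^N$ for which the supremum in (N2) is less than $\epsilon^2$. For large $j$, the operator $Q_{g_j}$ is $Q_g$ followed by a power of $Q_{g_0}$. That power commutes with $\pi_R$ and has norm at most $C$. So it suffices to prove (15) for the fixed operator $Q=Q_g$.

Put $B_i(\omega,y)=B(\gamma_i\omega,y)\,D\gamma_i(\omega)$. There is $\tau>0$ such that, for all $\omega$, $y$, $k$ and $\xi\ne0$,
$$\sum\{p_i(\omega):\ \gamma_i\omega\in U_1,\ |k+B_i(\omega,y)^T\xi|\le\tau|\xi|\}\le\epsilon^2.\tag{17}$$
Otherwise, since there are finitely many branches, a limit of counterexamples with $|\xi|=1$ and $\tau\to0$ would contradict the choice of $g$.

Let $\psi_\beta$ be supported in a $\delta$-ball around $(\omega_\beta,y_\beta)$. Put
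$$v_i=\psi_\beta\,p_i\;w\circ\gamma_i,\qquad q_i=p_i(\omega_\beta),\qquad\bar B_i=B_i(\omega_\beta,y_\beta).$$
For small $\delta$, only branches with $\gamma_i\omega_\beta\in U_1$ contribute. By (13),
$$(\nabla_\omega+\bar B_i^T\nabla_y)v_i\sim\operatorname{div}\big((\bar B_i-B_i)v_i\big).$$
The right side has $\mathcal H_-$ norm at most $C\varpi(\delta)\|v_i\|$, where $\varpi$ is a modulus of continuity for the $B_i$. Also $\sum q_i\le1$, and by (2),
$$\sum_iq_i^{-1}\|v_i\|^2\le C\int\psi_\beta^2\,Q|w|^2.$$
Lemma 11 with $A=I$, together with (17), gives
$$\|\pi_R(\psi_\beta Qw)\|\le C\Big(\epsilon+\frac{\varpi(\delta)}\tau\Big)\Big(\int\psi_\beta^2\,Q|w|^2\Big)^{1/2}+\mathfrak o.$$
Square-summing over $\beta$ proves (15). This completes the proof of Theorem 3. ∎

## 7. Proofs of Theorems 1 and 2

Under (K₀), the measure $\eta$ is absolutely continuous, because it is the limit of $P^n\mathrm{Leb}$ in total variation.

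**Theorem 1(c).** Condition (K₀) holds, since the $f_\omega$ are coverings of fixed degree with Jacobian bounded away from zero. Fix $x\in\operatorname{supp}\eta$. By (H), the measure $P^r\delta_x$ is not singular for large $r$. By Sard's theorem, the critical values of $\boldsymbol\omega\mapsto x_r$ form a null set. So this map is a submersion at some point, which is (N1).

**Theorem 1(a),(b).** If $\partial_\omega f\ne0$ somewhere on $\Omega\times\operatorname{supp}\eta$, then (N1) holds with $r=1$.

Otherwise, $P^n\delta_x$ is a point mass for all $n$ and all $x\in\operatorname{supp}\eta$. Then (H) forces $\eta=\delta_{x^*}$ and $f(\cdot,x^*)\equiv x^*$ for some $x^*$. This is impossible in case (b). In case (a) we prove (4) directly, with $\mu_g=\nu\otimes\delta_{x^*}$.

The function
$$a(\omega,x)=\frac{\operatorname{dist}(f(\omega,x),x^*)}{\operatorname{dist}(x,x^*)}\le L$$
extends continuously to $x=x^*$, with value $|\partial_xf(\omega,x^*)|$. Choose $\kappa\in(0,1)$ with $\lambda L^\kappa<1$, and put $\Psi=\prod_{l<n}a(\omega_l,x_l)^\kappa$.

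If $x\ne x^*$, then $\Psi$ vanishes whenever $x_n=x^*$. So (H) gives $\int\Psi\,d\nu^n\le C(\lambda L^\kappa)^n$. By continuity, this also holds at $x=x^*$. Applying it from time 1 gives $\langle\Psi\rangle\le C(\lambda L^\kappa)^n$.

By Lemma 4, we can fix $n$ so that $\|\mathcal L_\Psi\|_{\rm I}\le\frac12$ for large $\sigma$. Then, for every positive family $\mu$ and every $l$,
$$\int\operatorname{dist}(\pi_XF^{ln},x^*)\,d\mu\le(\mathcal L_\Psi^l\mu)(1)\le2^{-l}[\mu].$$
Intermediate times cost a factor of at most $L^n$. The base marginal converges exponentially by (2), since $Q^l-E=(Q-E)^l$. This proves (4), and Lemma 5 applies. Item 4 of (EM) is trivial in this case. ∎

**Theorem 2(a).** We verify (N2) with $B=Dh$ and $U'=X$. If $m=1$ and $h$ is not affine, some second derivative $\partial_a\partial_bh$ is nonzero on an open set $U$. The level sets of $\partial_bh$ in $U$ are then null. In the analytic case, take $U=\Omega$. The map $Dh^T\xi$ is analytic and nonconstant, so its level sets are null.

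**Theorem 2(b).** Take $B=Dh$, $U=\Omega$ and $U'=X$. Fix $g=g_0^N$. Call $h$ *good for $g$* if, for all $\omega$, $k$ and $|\xi|=1$, at most $m+1$ branches satisfy
$$Dh(\gamma_i\omega)^T\xi=Dg(\gamma_i\omega)^Tk.\tag{18}$$
By compactness, the good maps form an open set.

They are also dense. By compactness, there is a finite-dimensional space $Z\subset C^\infty(\Omega,\mathbb R^m)$ such that the map $e\mapsto(De(\gamma_i\omega))_i$ on $Z$ is onto for every $\omega$. Choose $m+2$ branches over a ball, and write (18) for $h+e$. These equations are $C^1$ in $(e,\omega,k,\xi)$ and submersive in $e$. They define a $C^1$ manifold of dimension
$$\dim Z+2d+(m-1)-(m+2)d<\dim Z,$$
whose projection to $Z$ is null. Finitely many balls and choices of branches suffice, so $h+e$ is good for almost every $e$.

Thus a residual set of maps $h$ is good for every $N$. For such $h$,
$$Q_g1_{S_g}\le(m+1)\max_ip_i\le C\sigma^{-d}\to0,$$
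so (N2) holds. ∎

## 8. Some additional hypothesis is necessary

In these examples $g(\omega)=q\omega$, where $q\ge2$ is any integer. Write $b(t)=\sin2\pi t$.

**The error in (1) cannot always be removed.** Let $c=1/(12\pi)$ and $f=x+h_q(\omega)$, where
$$h_q(\omega)=\omega+\frac{c\,b(q\omega)-c\,b(\omega)+1/2}{q-1}.$$
Then $\frac12\le h_q'\le\frac32$. So $L\le2$ and $P\delta_x\ge\frac23\mathrm{Leb}$, and the hypotheses of [GMT] hold with data independent of $q$.

The circle-valued function $\Theta=(q-1)x-\omega-c\,b(\omega)$ satisfies $\Theta\circ F=\Theta+\frac12$. Take $\varphi(x)=e^{2\pi i(q-1)x}$ and $\psi=\bar\varphi$, so that $\int\psi=0$. Put $a(\omega)=e^{2\pi i(\omega+c\,b(\omega))}$. The integral in (1) equals
$$(-1)^n\int a(q^n\omega)\,\overline{a(\omega)}\,d\omega.$$
Its modulus tends to $|\int a|^2=J_1(1/6)^2>0$, where $J_1$ is the Bessel function. Taking real and imaginary parts shows that (1) requires $\varepsilon\ge c'/q$ for some constant $c'>0$. This does not conflict with Theorem 2, in which $h$ is fixed before $q$ is chosen.

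**Theorem 1 fails for linear bases.** The map $f=x+\omega$ satisfies (H) and each of the conditions (a)–(c). But $(q-1)x-\omega$ is $F$-invariant, so item 3 of (EM) fails for every $q$. This example also shows that affine $h$ must be excluded from Theorem 2(a).

**Condition (K₀) cannot be dropped from Theorem 2(a) when $m=2$.** Let
$$T(x',x'')=(x'+b(x''),\,0),\qquad h(\omega)=\big(\omega-b(b(\omega)),\;b(\omega)\big).$$
Both maps are analytic, and no $\xi\cdot h$ with $\xi\ne0$ is affine. The coordinate $y=x'+b(x'')$ evolves by $y\mapsto y+\omega$, and $f$ depends on $x$ only through $y$. Hence $P^2\delta_x$ does not depend on $x$, and (H) holds. But $(q-1)y-\omega$ is $F$-invariant, so (EM) fails.

## References

- [AB] J. F. Alves, W. Bahsoun, *Decay of correlations for partially hyperbolic skew-products*, arXiv:2607.21516.
- [ARW] A. Algom, F. Rodriguez Hertz, Z. Wang, *Pointwise normality and Fourier decay for self-conformal measures*, Adv. Math. 393 (2021).
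- [B] V. Baladi, *Positive Transfer Operators and Decay of Correlations*, World Scientific, 2000.
- [BE] O. Butterley, P. Eslami, *Exponential mixing for skew products with discontinuities*, Trans. Amer. Math. Soc. 369 (2017).
- [CF] R. Castorrini, K. Fernando, *Dolgopyat estimate for partially hyperbolic systems: limit theorems and exponential mixing*, arXiv:2611.06314.
- [CH] J. Chen, H. Hu, *The spectral gap for transfer operators of torus extensions over expanding maps*, arXiv:1503.02232.
- [CL] R. Castorrini, C. Liverani, *Quantitative statistical properties of two-dimensional partially hyperbolic systems*, arXiv:2007.05602.
- [D1] D. Dolgopyat, *On dynamics of mostly contracting diffeomorphisms*, Comm. Math. Phys. 213 (2000).
- [D2] D. Dolgopyat, *On mixing properties of compact group extensions of hyperbolic systems*, Israel J. Math. 130 (2002).
- [G] S. Gouëzel, *Decay of correlations for nonuniformly expanding systems*, Bull. Soc. Math. France 134 (2006).
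- [GLPS] F. Golse, P.-L. Lions, B. Perthame, R. Sentis, *Regularity of the moments of the solution of a transport equation*, J. Funct. Anal. 76 (1988).
- [GMT] P. Giulietti, S. Marmi, M. Tanzi, *Random-like properties of chaotic forcing*, J. London Math. Soc. (2022), doi:10.1112/jlms.12649. Numbering follows arXiv:2104.06434.
- [PP] W. Parry, M. Pollicott, *Zeta functions and the periodic orbit structure of hyperbolic dynamics*, Astérisque 187–188 (1990).
- [T1] M. Tsujii, *Physical measures for partially hyperbolic surface endomorphisms*, Acta Math. 194 (2005).
- [T2] M. Tsujii, *Virtually expanding dynamics*, arXiv:2203.16103.
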